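\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\gen}{\mathbf{gen}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\coh}{\mathrm{H}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Groups of every type with infinite genus]{Simple algebraic groups of every type with infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

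\begin{abstract}
We prove that an absolutely almost simple algebraic group over an arbitrary field acquires infinite genus over some field extension if and only if it is not quasi-split. The only possible exceptions are anisotropic groups of type $E_8$ split by finite extensions of coprime degrees, and no such group is known. We also show that every type, inner or outer, occurs with infinite genus over a field of transcendence degree at most $7$ over $\Q$.
\end{abstract}

\maketitle

By a $K$-form of an algebraic group $G$ over a field $K$ we mean a $K$-group that becomes isomorphic to $G$ over a separable closure of $K$. We say that two semisimple $K$-groups have the same maximal tori if the $K$-tori that embed as maximal tori in the first are exactly those that embed as maximal tori in the second.

\begin{definition}[{\cite[Def. 6.1]{ChRaRa15}}]
For an absolutely almost simple $K$-group $G$, the $K$-forms of $G$ with the same maximal tori as $G$, taken up to $K$-isomorphism, make up the genus $\gen_K(G)$.
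\end{definition}

One expects the genus to be finite over finitely generated fields of good characteristic \cite[\S 8]{RaRa20}. Over larger fields this fails. A tower of function fields was used in \cite{GaSa10} to obtain non-isomorphic quaternion algebras with the same maximal subfields. Meyer \cite{Me14} and Tikhonov \cite{Ti16} obtained infinite families of this kind in degree $2$ and in every prime degree $p$, and hence inner forms of type $A_{p-1}$ with infinite genus; see also \cite[Th. 5.2]{KrLi24} for division algebras with the same finite splitting fields. Type $G_2$ is treated in \cite[Rem. 3.6(b)]{BeGiLe16}, and outer type $A_2$ by Tikhonov in \cite{Ti23}. We know of no earlier examples beyond types $A_n$ and $G_2$. As noted in \cite{Ti24}, the groups in \cite{Me14, Ti16, BeGiLe16, Ti23} are defined over fields of infinite transcendence degree.

Here we ask which groups can acquire infinite genus. Let $G$ be an absolutely almost simple group over any field $k$. If $G$ is quasi-split, its genus is trivial over every extension. We prove that if the variety of Borel subgroups of $G$ has no zero-cycle of degree one, then $G$ has infinite genus, of any prescribed cardinality $\ge |k|$, over a subfield of a purely transcendental extension of $k$ (Theorem \ref{th:main}). These two cases cover all groups except anisotropic groups of type $E_8$ that are split by finite extensions of coprime degrees (Corollary \ref{cor:iff}). Whether such groups exist is an open case of a question of Serre \cite[\S 2.4]{Se95} (see \cite{OfReSc26} for recent work), and our method says nothing about them. In any case, groups of every type with infinite genus exist in every characteristic (Corollary \ref{cor:types}). Our second result is that, in characteristic zero, every type already occurs over a field of transcendence degree at most $7$ over $\Q$ (Theorem \ref{th:finite}). We do not claim that this bound is optimal.

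As in the papers above, the field is built as a tower of function fields. We use varieties of embeddings of tori, for which see \cite[\S 2]{BeGiLe15}. The difficulty is to keep the groups non-isomorphic along the tower. For this we use an infinitesimal version of the $J$-invariant of Petrov, Semenov and Zainoulline \cite{PeSeZa08}, in the Hopf-algebraic form of \cite{PeSe21}. For outer forms we work with Chow groups modulo norms, as in \cite{GeZh22}. The main new step is Proposition \ref{pr:key}, which shows that the tower preserves this invariant without any information about the tori.

We use the following conventions. Varieties are smooth and geometrically integral unless stated otherwise, and torsors are right torsors. If $H$ is the adjoint group of a semisimple group $G_0$ and $E$ is an $H$-torsor, then ${}^EG_0$ is the twist of $G_0$ by $E$. We say that $E$ \emph{reduces} to a subgroup $T\subset H$ if $E/T$ has a rational point, that is, if $E$ contains a $T$-torsor. The \emph{type} of an absolutely almost simple group consists of its root datum and the image $\Theta$ of the Galois group in the symmetry group of the Dynkin diagram. Thus ${}^1A_n$, ${}^2A_n$, ${}^3D_4$ and ${}^6D_4$ are different types.

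Our first lemma is a well-known consequence of a theorem of Steinberg (cf. \cite[\S 2]{BeGiLe15}).

\begin{lemma}\label{l:tori}
Let $G_0$ be a quasi-split semisimple group over an infinite field $K$, $H$ its adjoint group, and $E,E'$ two $H$-torsors.

(1) The group ${}^EG_0$ is quasi-split if and only if $E$ is trivial.

(2) If $E$ and $E'$ reduce to the same maximal $K$-tori of $H$, then ${}^EG_0$ and ${}^{E'}G_0$ have the same maximal tori.
\end{lemma}

\begin{proof}
(1) Let $B\subset H$ be a Borel subgroup. Then $E/B$ is the variety of Borel subgroups of ${}^EG_0$. Since $B$ is an extension of a quasi-trivial torus by a split unipotent group, every $B$-torsor is trivial.

(2) Let $S$ be a maximal torus of ${}^EG_0$ and $H^{sc}$ the simply connected cover of $H$. In the maximal torus of ${}^EH^{sc}$ corresponding to $S$, choose a $K$-point $x$ so general that its image in ${}^EH$ has a torus as centralizer. We view $x$ as a morphism $E\to H^{sc}$ with $x(eh)=h^{-1}x(e)h$. Its image is a regular semisimple conjugacy class defined over $K$. In a quasi-split simply connected group every such class contains a $K$-point $x_0$ (\cite[Th. 1.7]{St65}, and \cite[8.6]{BoSp68} for imperfect fields). The stabilizer $T$ of $x_0$ in $H$ is a maximal torus, and $R=x^{-1}(x_0)$ is a $T$-torsor in $E$.

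Let $\wt T$ be the preimage of $T$ in $G_0$. Then $S$ is the twist of $\wt T$ by $R$. As $T$ acts trivially on $\wt T$, we get $S\cong\wt T$. By assumption $E'$ contains a $T$-torsor as well, so $\wt T$ embeds in ${}^{E'}G_0$. The statement follows by symmetry.
\end{proof}

We now define the invariant. It will be used with two cohomology theories, so we list the properties that we need. Fix a field $k$, a prime $p$ and a quasi-split adjoint $k$-group $H$. A \emph{test functor} is a contravariant functor $A$ from $k$-varieties to non-negatively graded, graded-commutative $\F_p$-algebras such that
\begin{itemize}
\item[(A1)] $A^0(V)=\F_p$ for all $V$, and $A(\Spec k)=\F_p$;
\item[(A2)] $A(V)\to A(U)$ is surjective for every non-empty open $U\subset V$;
\item[(A3)] $A(V)\otimes A(H)\to A(V\times H)$ is bijective for all $V$.
\end{itemize}
Let $L/k$ be a regular field extension. An $L$-variety $V$ is the filtered projective limit of its models, which are $k$-varieties, and we define $A(V)$ as the corresponding direct limit. This is functorial for $k$-morphisms, and (A1)--(A3) remain true. By (A2), the map
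\begin{equation}\label{eq:surj}
A(V\times_L X)\longrightarrow A(V_{L(X)})
\end{equation}
is surjective for all $L$-varieties $V$ and $X$.

Together with $A$ we fix an integer $b>0$ and a non-zero linear map $\lambda\colon A^b(H)\to\F_p$ that vanishes on all products of two elements of positive degree. For a right action $a\colon V\times_k H\to V$ on an $L$-variety, we define a linear map
$$
\partial_a\colon A^b(V)\longrightarrow \F_p
$$
by applying $\lambda$ to the component of $a^*\alpha$ in $A^0(V)\otimes A^b(H)=A^b(H)$.

\begin{lemma}\label{l:partial}
(1) If $f\colon V'\to V$ is equivariant for actions $a'$ and $a$, then $\partial_{a'}\circ f^*=\partial_a$.

(2) The map $\partial_a$ is zero if $a$ is the trivial action, and non-zero if $V$ is a trivial $H$-torsor over $L$.

(3) If $a_1$ and $a_2$ are commuting actions on $V$ and $a$ is the diagonal action, then $\partial_a=\partial_{a_1}+\partial_{a_2}$.
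\end{lemma}

\begin{proof}
Part (1) holds since $f^*$ is the identity on $A^0=\F_p$. The first claim of (2) is clear. For the second, (1) reduces us to $V=H$ over $k$. Restricting $a^*\alpha$ to $\{1\}\times H$ then shows that $\partial_a=\lambda$.

For (3), pull $\alpha\in A^b(V)$ back along $(v,h_1,h_2)\mapsto a_2(a_1(v,h_1),h_2)$. The component in $A^0(V)\otimes A(H)\otimes A(H)$ has the form
$$
x\otimes 1+1\otimes y+\sum_s x_s\otimes y_s,
$$
with $x_s$ and $y_s$ of positive degree. Restricting to $h_2=1$, to $h_1=1$ and to $h_1=h_2$, we obtain $\partial_{a_1}\alpha=\lambda(x)$, $\partial_{a_2}\alpha=\lambda(y)$ and $\partial_a\alpha=\lambda(x+y+\sum x_sy_s)=\lambda(x)+\lambda(y)$.
\end{proof}

Let $(E_i)_{i\in I}$ be a family of $H$-torsors over a regular extension $L$ of $k$. For a finite set $J\subset I$, let $E_J$ be the product over $L$ of the $E_j$ with $j\in J$. We write $\partial_j$ for the map attached to the action of $H$ on the $j$th factor.

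\begin{definition}
The family $(E_i)_{i\in I}$ is independent over $L$ if $\partial_j$ vanishes on $A^b(E_J)$ for all finite $J\subset I$ and all $j\in J$.
\end{definition}

By Lemma \ref{l:partial}(1), it is enough to check this for all sufficiently large $J$. Also, a family that is independent over each field in a chain of regular extensions of $k$ is independent over their union, since every class over the union comes from a member of the chain.

\begin{lemma}\label{l:distinct}
Let $G_0$ be a semisimple group with adjoint group $H$. If $(E_i)_{i\in I}$ is independent over $L$, then the $L$-groups ${}^{E_i}G_0$ are pairwise non-isomorphic.
\end{lemma}

\begin{proof}
Suppose that ${}^{E_i}G_0\cong{}^{E_j}G_0$ with $i\ne j$. Both groups become quasi-split over $L(E_j)$, so $E_i$ becomes trivial over this field by Lemma \ref{l:tori}(1). By Lemma \ref{l:partial}(2), $\partial_i\ne0$ on $A^b((E_i)_{L(E_j)})$. As \eqref{eq:surj} is surjective, $\partial_i\neq 0$ on $A^b(E_i\times_L E_j)$, a contradiction.
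\end{proof}

The next statement allows us to transfer a torus from one member of an independent family to another.

\begin{proposition}\label{pr:key}
Let $(E_s)_{s\in I}$ be independent over $L$, and let $i\ne j$ be elements of $I$. Let $T\subset H_L$ be a maximal torus to which $E_i$ reduces, and put $X=E_j/T$. Then the family is independent over $L(X)$.
\end{proposition}

\begin{proof}
Let $J\subset I$ be a finite set containing $i$ and $j$. We extend every action on $E_J$ to $E_J\times_L X$ by letting it act trivially on $X$. Since \eqref{eq:surj} is surjective, it suffices to show that $\partial_s=0$ on $A^b(E_J\times_L X)$ for all $s\in J$.

Let $a$ be an action of $H$ on $E_J$ such that $\partial_a=0$ on $A^b(E_J)$, and suppose that there is an $a$-invariant $L$-morphism $f\colon E_J\to X$. Then the graph $E_J\to E_J\times_L X$ of $f$ is equivariant. By Lemma \ref{l:partial}(1), $\partial_a=0$ on $A^b(E_J\times_L X)$. We use this observation twice.

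First, the projection $E_J\to E_j\to X$ is invariant under the action on the $s$th factor for every $s\ne j$. Hence $\partial_s=0$ on $A^b(E_J\times_L X)$ for all $s\ne j$, and in particular for $s=i$.

Second, let $R\subset E_i$ be a $T$-torsor, so that $E_i=(R\times H)/T$. Define
$$
f\colon E_i\times_L E_j\longrightarrow X,\qquad f(yg,e)=eg^{-1}T\qquad (y\in R,\ g\in H,\ e\in E_j).
$$
This is well defined, because replacing $(y,g)$ by $(yt,t^{-1}g)$ with $t\in T$ does not change $eg^{-1}T$. Moreover, $f(ygh,eh)=f(yg,e)$ for $h\in H$. Thus $f$ gives a morphism $E_J\to X$ invariant under the diagonal action $a$ on the factors $E_i$ and $E_j$. By Lemma \ref{l:partial}(3), $\partial_a=\partial_i+\partial_j$, and this vanishes on $A^b(E_J)$. Hence $\partial_i+\partial_j=0$ on $A^b(E_J\times_L X)$. Since $\partial_i=0$ there, also $\partial_j=0$.
\end{proof}

To apply this to a given group, we need a test functor that detects it.

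\begin{lemma}\label{l:chow}
Let $H$ be a quasi-split absolutely simple adjoint $k$-group with Borel subgroup $B$, and let $E$ be an $H$-torsor over $k$. Suppose that $p$ divides the degree of every closed point of $E/B$. Then $A$, $b$ and $\lambda$ can be chosen so that

(1) $A(V)\to A(V\times\GL_n)$ is surjective for all $V$ and $n$;

(2) $\partial_a=0$ on $A^b(E)$, where $a$ is the action of $H$ on $E$.
\end{lemma}

\begin{proof}
Let $\ell/k$ be the minimal splitting field of $H$. Its Galois group is a subgroup of $S_3$. Let $k'\subset\ell$ be the fixed field of a Sylow $p$-subgroup. The hypothesis on $E/B$ still holds over $k'$, and a solution $A'$ over $k'$ gives the solution $A(V)=A'(V_{k'})$ over $k$. So we may assume that $[\ell:k]$ is $1$ or $p$.

Let $\CH$ denote the Chow ring. If $\ell=k$, put $A(V)=\CH(V)/p$. Otherwise let $A(V)$ be the quotient of $\CH(V)/p$ by the norms, that is, by the push-forwards from $V_\ell$. The norms form an ideal and are preserved by pull-backs. Thus $A$ is a functor to graded rings. It inherits homotopy invariance and the right exact localization sequence from $\CH$. This gives (A1), (A2) and (1). Note that if $\ell\ne k$, then an integral closed subscheme whose function field contains $\ell$ has class zero in $A(V)$.

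We turn to (A3). Put $Y=H/B$. The Bruhat decomposition filters $Y$ by affine spaces over $k$ and over $\ell$. Hence the Chow motive of $Y$ is a direct sum of Tate twists of the motives of $\Spec k$ and $\Spec\ell$ \cite[Th. 66.2]{EKM08}. The resulting decomposition of $\CH(V\times Y)$ is compatible with norms, and when $\ell\ne k$ the summands $\CH(V_\ell)$ consist of norms. Therefore $A(V\times Y)$ is a free $A(V)$-module on the classes of the Schubert varieties defined over $k$, so that
\begin{equation}\label{eq:flag}
A(V\times Y)=A(V)\otimes A(Y).
\end{equation}

Write $B=T_0U$, where $U$ is the unipotent radical. The torus $T_0$ is a product of $r$ Weil restrictions $R_{m/k}\mathbb{G}_m$ with $m\in\{k,\ell\}$. A torsor under $R_{m/k}\mathbb{G}_m$ over a variety $W$ is the set of generators in an invertible $\mathcal{O}_W\otimes_k m$-module, viewed as a vector bundle $\mathcal{E}$ on $W$. A non-zero vector can fail to be a generator only if $m=\ell\ne k$ and its residue field contains $\ell$. By localization, the value of $A$ on the torsor is therefore the same as on the complement of the zero section in $\mathcal{E}$. This value is $A(W)/(\xi)$, where $\xi$ is the top Chern class of $\mathcal{E}$.

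Now let $E'$ be any $H$-torsor over $k$. The map $E'\to E'/U$ is a tower of affine bundles, and $E'/U\to E'/B$ is a $T_0$-torsor. Consequently
\begin{equation}\label{eq:torsor}
A(V\times E')=A(V\times E'/B)/(\xi_1,\dots,\xi_r),
\end{equation}
where the classes $\xi_s\in A(E'/B)$ have positive degree and are compatible with base change. For $E'=H$, formulas \eqref{eq:flag} and \eqref{eq:torsor} give (A3).

It remains to find $\lambda$. Let $\rho\colon A(E)\to A(H)$ be the ring homomorphism that sends $\alpha$ to the component of $a^*\alpha$ in $A^0(E)\otimes A(H)$. We claim that $\rho$ is not surjective. Put $F=k(E)$. The generic point identifies $E_F$ with $H_F$ and $(E/B)_F$ with $Y_F$. Since $A(\Spec F)=\F_p$, we have $A(H_F)=A(H)$ and $A(Y_F)=A(Y)$, and $\rho$ is the base change map to $F$. Consider also the base change map $\rho'\colon A(E/B)\to A(Y)$. Its image is a graded subring containing the classes $\xi_s$, and by \eqref{eq:torsor} it induces $\rho$ modulo these classes. If $\rho$ were surjective, induction on the degree would show that $\rho'$ is surjective. The class of a rational point of $Y$ would then come from $E/B$. The degree of zero-cycles modulo $p$ is well defined on $A$ and commutes with base change, so $E/B$ would have a zero-cycle of degree prime to $p$. This proves the claim.

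Let $b$ be the least degree in which $\rho$ is not surjective. Then $b>0$, and $\rho(A^b(E))$ contains all products of two elements of positive degree that lie in $A^b(H)$. Any non-zero $\lambda$ vanishing on $\rho(A^b(E))$ has the required properties, since $\partial_a=\lambda\circ\rho$.
\end{proof}

\begin{theorem}\label{th:main}
Let $G$ be an absolutely almost simple group over a field $k$ whose variety of Borel subgroups has no zero-cycle of degree one. Let $\kappa\ge|k|$ be an infinite cardinal. Then there is a field extension $K/k$ such that

(1) $K$ is contained in a purely transcendental extension of $k$; in particular, $G_K$ has the same Tits index as $G$ and $\Br(k)\to\Br(K)$ is injective;

(2) both $K$ and $\gen_K(G_K)$ have cardinality $\kappa$.
\end{theorem}

\begin{proof}
Write $G={}^{E_0}G_0$, where $G_0$ is quasi-split with adjoint group $H$ and $E_0$ is an $H$-torsor. Some prime $p$ divides the degree of every closed point of $E_0/B$. Choose $A$, $b$ and $\lambda$ as in Lemma \ref{l:chow} for $E_0$.

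Let $I$ be a set of cardinality $\kappa$ containing $0$. Fix an embedding $H\subset\GL_n$ and put $Z=\GL_n/H$. Let $L_0$ be the free composite over $k$ of copies of $k(Z)$ indexed by $I\setminus\{0\}$. For $i\ne0$, let $E_i$ be the $H$-torsor over $L_0$ given by the generic fibre of the $i$th copy of $\GL_n\to Z$.

The family $(E_i)_{i\in I}$ is independent over $L_0$. Indeed, let $J$ be a finite set containing $0$. By (A2), each element of $A^b(E_J)$ comes from a $k$-variety $E_0\times\GL_n^{q}\times Z^{r}$, where $q=|J|-1$ and the copies of $H$ act on the first $q+1$ factors. By Lemma \ref{l:partial}(1), we may replace this variety by $E_0\times\GL_n^{q+r}$. By Lemma \ref{l:chow}(1), all classes on the latter come from $E_0$. There $\partial_0=0$ by Lemma \ref{l:chow}(2), and the other actions are trivial.

Call a tower $L_0\subset L\subset\Omega$ \emph{admissible} if $\Omega/k$ is purely transcendental, the family is independent over $L$, and all the $E_i$ are isomorphic over $\Omega$. The variety of isomorphisms between $E_0$ and the generic torsor is the generic fibre of $(\GL_n\times E_0)/H\to Z$. The source of this map is a $\GL_n$-torsor over $k$, hence a rational variety. The free composite $\Omega_0$ of copies of its function field, indexed by $I\setminus\{0\}$, therefore gives an admissible tower with $L=L_0$.

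Let $L\subset\Omega$ be admissible. Suppose that $E_i$ reduces over $L$ to a maximal torus $T\subset H_L$, let $j\ne i$, and put $X=E_j/T$. By Proposition \ref{pr:key}, the family is independent over $L(X)$. Since $E_i\cong E_j$ over $\Omega$, the variety $X_\Omega$ has a rational point. It is homogeneous under ${}^{E_j}H$, and reductive groups are unirational \cite[Th. 18.2]{Bo91}, so $X_\Omega$ is unirational. Thus $\Omega(X)$ lies in a purely transcendental extension $\Omega'$ of $\Omega$, and $L(X)\subset\Omega'$ is admissible. The torsor $E_j$ reduces to $T$ over $L(X)$.

Well-order the triples $(T,i,j)$ as above that are defined over $L_0$. There are at most $\kappa$ of them. Perform the preceding step for each triple in turn, taking unions at limit ordinals. These unions are admissible, because each $\Omega$ is purely transcendental over the earlier ones. We obtain an admissible tower $L_1\subset\Omega_1$ with $|L_1|=\kappa$. Repeating the procedure gives $L_2,L_3,\dots$, and we put $K=\bigcup L_m$. Then $|K|=\kappa$, statement (1) holds, and the family is independent over $K$.

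Suppose that $E_i$ reduces over $K$ to a maximal torus $T\subset H_K$. The torus and the reduction are defined over some $L_m$, so every $E_j$ reduces to $T$ over $L_{m+1}$. By Lemma \ref{l:tori}(2), all the groups ${}^{E_i}G_0$ lie in $\gen_K(G_K)$. By Lemma \ref{l:distinct}, they are pairwise non-isomorphic. Finally, $G_K$ has at most $|K|=\kappa$ forms.
\end{proof}

In general $K$ cannot be taken purely transcendental over $k$. For example, a group of type $G_2$ over a number field has trivial genus over every purely transcendental extension (\cite[Cor. 1.3]{ChRaRa24} and \cite[Th. 7]{Ti24}).

\begin{remark}
The construction in \cite{Ti23} starts from a prescribed set of division algebras of degree $3$ with unitary involution. This form of the result also extends to every degree $n\ge3$. Let $H$ be the quasi-split adjoint group of type ${}^2A_{n-1}$ split by a quadratic extension $\ell/k$, and let $(E_i)$ be any set of $H$-torsors. Let $L/k$ be regular, let $T\subset H_L$ be a maximal torus that is anisotropic over $L\ell$, and put $X=E_i/T$. Over a separable closure, $X$ has only constant invertible functions, and its Picard group is the character group of the preimage of $T$ in $H^{sc}$. This group has no non-zero Galois invariants over $L\ell$. By the Hochschild--Serre spectral sequence, $\Br(L\ell)\to\Br(L\ell(X))$ is injective.

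Adjoining all such function fields repeatedly, as above, gives a regular extension $K/k$ such that $\Br(\ell)\to\Br(K\ell)$ is injective and each $E_i$ reduces to every maximal torus of $H_K$ that is anisotropic over $K\ell$. If the $E_i$ correspond to algebras of degree and exponent $n$, these remain division algebras, so the $E_i$ reduce to no other maximal tori. By Lemma \ref{l:tori}(2), their special unitary groups have the same maximal tori over $K$.
\end{remark}

The converse to Theorem \ref{th:main} rests on the following observation.

\begin{lemma}\label{l:qs}
A quasi-split absolutely almost simple $K$-group $G$ has trivial genus.
\end{lemma}

\begin{proof}
Let $G'$ be a form of $G$ with the same maximal tori. The two groups have the same $K$-rank $r$. Let $\ell$ and $\ell'$ be the minimal Galois extensions over which $G$ and $G'$ become inner forms. A maximal torus of a Borel subgroup of $G$ has $K$-rank $r$ and minimal splitting field $\ell$. The group $G'$ contains a copy $T'$ of it, so $\ell'\subset\ell$.

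Suppose that $\ell'=\ell$. The outer automorphism group of $G$ over a separable closure is trivial, of order $2$, or $S_3$, and two homomorphisms into such a group with the same kernel are conjugate. Hence $G'$ is an inner form of $G$. As it has the same rank, it is quasi-split, and $G'\cong G$.

We exclude $\ell'\neq\ell$ using the list of indices in \cite[Table II]{Tits66}. If $[\ell:K]=2$, then $G'$ is an inner form of type $A_n$ ($n\ge 2$), $D_n$ or $E_6$, of rank $\lceil n/2\rceil$, $n-1$ or $4$ respectively. There is no such index. Otherwise the type is $D_4$, $r=2$, and $\Gal(\ell/\ell')$ contains an element of order $3$. It acts on $T'$ through an element of order $3$ of the Weyl group that fixes the maximal split subtorus of $T'$. The anisotropic kernel of $G'$, which has rank at most $2$, is then of type $A_2$. Again there is no such index.
\end{proof}

\begin{corollary}\label{cor:iff}
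Let $G$ be an absolutely almost simple group over a field $k$. If $G$ is anisotropic of type $E_8$, assume that it is not split by a family of finite extensions whose degrees have greatest common divisor $1$. Then $\gen_K(G_K)$ is infinite for some extension $K/k$ if and only if $G$ is not quasi-split.
\end{corollary}

\begin{proof}
The condition is necessary by Lemma \ref{l:qs}. By Theorem \ref{th:main}, it remains to show that $G$ is quasi-split if it becomes quasi-split over finite extensions of coprime degrees.

A torsor under a quasi-split semisimple group without factors of type $E_8$ is trivial if it has a zero-cycle of degree one (see \cite{Bl11, Bh16} for characteristic $\ne2$, and \cite[\S 6.1]{GiPa24} for arbitrary characteristic). With Lemma \ref{l:tori}(1), this settles all types other than $E_8$. For an isotropic group of type $E_8$, apply the same result to the anisotropic kernel. The remaining case is excluded by hypothesis.
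\end{proof}

\begin{corollary}\label{cor:types}
For every field $k$ and every type, inner or outer, there is a group of that type with infinite genus over some extension of $k$.
\end{corollary}

\begin{proof}
After extending $k$, we may assume that there is a quasi-split $k$-group $G_0$ of the given type. Let $H\subset\GL_n$ be its adjoint group and $E$ the generic fibre of $\GL_n\to\GL_n/H$. After extending the constants to $\bar k$, the greatest common divisor of the degrees of the finite splitting fields of $E$ is the torsion index of $H$ \cite[Th. 2]{Gr58}. This index exceeds $1$ for every simple adjoint group. By Lemma \ref{l:tori}(1), Theorem \ref{th:main} applies to ${}^EG_0$.
\end{proof}

We now turn to fields of finite transcendence degree. The idea is to replace each function field in the tower by that of a linear section of fixed dimension. This requires a test functor that satisfies a Lefschetz theorem.

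From now on $k=\overline{\Q}\subset\mathbb{C}$, $G_0$ is a split almost simple $k$-group, $H$ is its adjoint group, and $\Theta$ is a group of automorphisms of $G_0$ preserving a pinning. Put $N=7$ if $H$ has type $G_2$, $F_4$ or $E_8$, and $N=3$ otherwise. We write $\coh^j(V)$ for the singular cohomology of $V(\mathbb{C})$ with coefficients in $\F_p$.

The Lefschetz theorem is used in the following form \cite[Part II, \S\S 1.1, 5.1]{GoMa88}. If $V'$ is a general linear section of dimension $N$ of a quasi-projective variety $V$, then the pair $(V,V')$ is $N$-connected. Hence, for every topological fibre bundle $M\to V$,
\begin{equation}\label{eq:lef}
\coh^j(M)\longrightarrow \coh^j(M|_{V'})\quad\text{is bijective for } j<N.
\end{equation}

\begin{lemma}\label{l:pure}
For a $k$-variety $V$, let $A(V)$ be the image of $\coh^*(\overline V)\to \coh^*(V)$, where $\overline V$ is a smooth compactification of $V$. Then $A$ is a test functor, and $A(V\times W)=A(V)\otimes A(W)$ for all $V$ and $W$. For a suitable prime $p$, one can choose $\lambda$ of degree $b<N$.
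\end{lemma}

\begin{proof}
By resolution of singularities, any two smooth compactifications are dominated by a third. For a morphism between compactifications of $V$, both the pull-back and the Gysin map commute with restriction to $V$. So $A(V)$ is well defined. It is functorial because every morphism extends to suitable compactifications. Properties (A1) and (A2) are clear, and the product formula follows from the K\"unneth formula.

If $N=3$, then $H$ is not simply connected, and $\Pic(H)/p\ne0$ for some $p$. This group injects into $\coh^2(H)$ by the Kummer sequence. Line bundles extend to a smooth compactification, so $A^2(H)\ne0$. If $N=7$, take $p=2$. Then $\coh^6(H/B)\to\coh^6(H)$ is non-zero \cite[Th. 3 and Table 2]{Ka85}, so $A^6(H)\ne0$. Let $b$ be the least positive integer with $A^b(H)\ne0$, and let $\lambda$ be any non-zero linear form on $A^b(H)$.
\end{proof}

The next lemma is a version of the Godeaux--Serre construction; for reductive groups it is due to Ekedahl \cite{Ek09}. We include a proof.

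\begin{lemma}\label{l:approx}
There are a projective variety $S$ of dimension $N$ and a connected $(H\rtimes\Theta)$-torsor $P\to S$ such that $\coh^j(S)\to\coh^j(P)$ is surjective for $j<N$.
\end{lemma}

\begin{proof}
Embed $H^+=H\rtimes\Theta$ in $\SL_n$ so that it contains no non-trivial scalar matrix. Let $\PP$ be the projective space of $m\times n$ matrices, with $H^+$ acting on the right, and let $\PP^\circ$ be the open set of matrices of rank $n$. Its complement has codimension $m-n+1$. The action on $\PP^\circ$ has trivial stabilizers, and $\PP^\circ$ is the union of the non-vanishing loci of the maximal minors, which are invariants. Hence $\PP^\circ$ is an $H^+$-torsor over a smooth open subset $Q^\circ$ of the projective, possibly singular, quotient $Q=\PP/\!/H^+$. The complement of $Q^\circ$ in $Q$ has codimension at least $m-n+1-\dim H$.

Take $m$ large. A general linear section $S$ of $Q$ of dimension $N$ then lies in $Q^\circ$. Let $P$ be its preimage in $\PP^\circ$. By \eqref{eq:lef}, $\coh^j(P)=\coh^j(\PP^\circ)=\coh^j(\PP)$ for $j<N$. So $P$ is connected, and in these degrees its cohomology is spanned by powers of $c_1(\mathcal{O}(1))$. The line bundle $\mathcal{O}(1)$ is $H^+$-linearized, so it descends from $P$ to $S$.
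\end{proof}

\begin{theorem}\label{th:finite}
For every type, inner or outer, there is a group of that type with infinite genus over an algebraic extension of $\Q(t_1,\dots,t_N)$. Here $N=7$ for the types $G_2$, $F_4$ and $E_8$, and $N=3$ for all other types.
\end{theorem}

\begin{proof}
Let the type be given by $G_0$ and $\Theta$, and choose $A$, $b$ and $\lambda$ as in Lemma \ref{l:pure}. By a \emph{configuration} we mean a projective variety $\wt V$ with a free action of $\Theta$, together with $\Theta$-equivariant $H$-torsors $P_1,\dots,P_r$ on $\wt V$ whose generic fibres are independent over $k(\wt V)$. Let $\Pi$ be the fibre product of the $P_i$ over $\wt V$. By (A2) and Lemma \ref{l:partial}(1), independence means that all the $\partial_i$ vanish on $A^b(\Pi)$.

Put $V=\wt V/\Theta$. Let $G_0'$ and $H'$ be the quasi-split $k(V)$-groups obtained by twisting $G_0$ and $H$ by the Galois extension $k(\wt V)/k(V)$. They have the required group $\Theta$. The generic fibre of $P_i$ descends to an $H'$-torsor $E_i$ over $k(V)$.

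An \emph{extension} of a configuration $\wt V$ is a configuration $\wt W$ with an equivariant surjection $\wt W\to\wt V$, whose list of torsors begins with the pull-backs of the $P_i$. Assume that $\dim\wt V=N$. We describe three operations.

(a) \emph{Cutting down.} Let $\wt W$ be an extension of $\wt V$, and let $\Pi_W$ be the fibre product of all its torsors. Let $W'$ be a general linear section of $W=\wt W/\Theta$ of dimension $N$, and $\wt W'$ its preimage in $\wt W$. We claim that $\wt W'$, with the restricted torsors, is again an extension of $\wt V$.

It is connected by \eqref{eq:lef}. It surjects onto $\wt V$, because every fibre of $W\to V$ has dimension at least $\dim W-N$ and hence meets $W'$. Let $\overline H$ be a smooth projective equivariant compactification of $H$. Replacing each torsor by the associated bundle with fibre $\overline H$ gives a smooth compactification $M$ of $\Pi_W$ that is a fibre bundle over $W$. Its restriction to $W'$ is a smooth compactification of $\Pi_W|_{W'}$. Since $b<N$, \eqref{eq:lef} shows that $A^b(\Pi_W)\to A^b(\Pi_W|_{W'})$ is surjective. By Lemma \ref{l:partial}(1), all the $\partial_i$ vanish on the target. This proves the claim.

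(b) \emph{Adding a torsor.} Let $P\to S$ be as in Lemma \ref{l:approx}. Put $\wt W=\wt V\times (P/H)$, with the diagonal action of $\Theta$, and add the pull-back of $P\to P/H$ to the list. The fibre product of the torsors is $\Pi\times P$. By Lemmas \ref{l:pure} and \ref{l:approx}, $A^b(\Pi\times S)\to A^b(\Pi\times P)$ is surjective. The new copy of $H$ acts trivially on $\Pi\times S$, so $\partial_{r+1}=0$. Restricting to $\Pi\times\{s\}$ for a point $s\in S$ shows that $\partial_i=0$ for $i\le r$. Thus $\wt W$ is an extension of $\wt V$. By (a), there is an extension of dimension $N$ with one more torsor.

(c) \emph{Transferring a torus.} Suppose that $E_i$ reduces to a maximal torus $T\subset H'$ over $k(V)$. Let $j\ne i$ and $X=E_j/T$. Choose a smooth projective model $W$ of the function field of $X$ with a morphism $W\to V$. Then $\wt W=W\times_V\wt V$ is connected, since $X$ is geometrically integral. By Proposition \ref{pr:key}, applied over $k(\wt V)$, it is an extension of $\wt V$. Now apply (a), choosing $W'$ to meet a dense open subset of $W$ that is identified with an open subset of a model of $X$. The generic point of $W'$ gives a $k(W')$-point of $X$. So there is an extension of dimension $N$ over which $E_j$ reduces to $T$.

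Start with $\wt V_0=P/H$ and the empty list of torsors. Use (b) and (c) to construct successive extensions $\wt V_1,\wt V_2,\dots$ of dimension $N$. Each field $k(V_m)$ is countable, so only countably many triples $(T,i,j)$ occur at each stage. We can therefore arrange that (b) is used infinitely often, and that every triple occurring at some stage is treated by (c) at a later stage.

Put $K=\bigcup k(V_m)$. This field is algebraic over $k(V_0)$, hence over a subfield $\Q(t_1,\dots,t_N)$. As all the $\wt V_m$ are connected, $G_0'$ still has the required type over $K$. The torsors $E_1,E_2,\dots$ reduce to the same maximal tori of $H'_K$. By Lemma \ref{l:tori}(2), the groups ${}^{E_i}G_0'$ have the same maximal tori over $K$. An isomorphism between two of them would be defined over some $k(V_m)$, and hence over $k(\wt V_m)$, contrary to Lemma \ref{l:distinct}.
\end{proof}

For type $A_1$, the maximal tori of $\SL_{1,D}$ determine the quadratic subfields of the quaternion algebra $D$. This gives the following strengthening of the example in \cite{Me14}.

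\begin{corollary}
Over some algebraic extension of $\Q(t_1,t_2,t_3)$ there are infinitely many pairwise non-isomorphic quaternion division algebras with the same maximal subfields.
\end{corollary}

\end{document}
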